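\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\K}{\mathfrak K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stat}{\omega_{\rm stat}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}

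\begin{document}

\title{Thermal Contacts and Tunnelling Junctions\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two reservoirs of free fermions at positive temperatures, coupled by a local many-body interaction. Fr\"ohlich, Merkli and Ueltschi constructed M\o ller endomorphisms and a stationary state for such systems under a smallness condition on the interaction. We remove this condition for reservoirs that fill Dirichlet half-spaces of dimension $d\geq3$, or all of $\R^d$ with $d\geq5$.

For every interaction of their class, the state is asymptotically quasi-periodic with finitely many frequencies, so a stationary state exists in the mean. Suppose that the interaction has finite rank and satisfies a non-degeneracy condition that does not involve its strength. Then the M\o ller morphisms exist as strong limits, and all normal states converge to one stationary state. For these interactions we also prove return to equilibrium in every dimension $d\geq1$. Convergence of the M\o ller morphisms in norm can fail at large coupling.
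\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description of the problem}

When two metals at different temperatures and chemical potentials are joined by a small junction, one expects the state near the junction to become stationary. The scattering approach to this problem [Rob, Ru] compares the coupled dynamics $\alpha_t$ with the uncoupled dynamics $\alpha^0_t$. If the M\o ller limit
\begin{equation}\label{moller}
\sigma_+(a)=\lim_{t\to\infty}\alpha^0_{-t}\alpha_t(a)
\end{equation}
exists, then the product $\omega^0$ of the two equilibrium states evolves to the non-equilibrium stationary state $\omega^0\circ\sigma_+$.

For free fermions in $\R^d$, $d\geq3$, Fr\"ohlich, Merkli and Ueltschi [FMU, Theorem 4.1 and Corollary 4.2] proved that \eqref{moller} exists in norm if the interaction $W$ satisfies
\begin{equation}\label{small}
\frac{8\pi d}{d-2}\,\|W\|'<1 .
\end{equation}
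The norm $\|\cdot\|'$ is recalled in Section 2.3. Their proof, like that of Botvich and Malyshev [BM], bounds the Dyson series uniformly in time. The method has since been applied to linear response [JOP] and to tight-binding samples [CMP]. Maassen and Botvich [MB] determined exactly when the majorizing sum over trees converges. All these results need a small interaction.

Less is known at large coupling. Quadratic interactions reduce to one-particle scattering theory [AJPP]. For bosonic reservoirs, the spin-boson model is ergodic at arbitrary coupling when its tunnelling matrix element is small [KMS]; see [M\o] for the general problem. We know of no earlier proof that strongly interacting junctions of the type considered in [FMU] approach a stationary state, even in the mean.

The obstacle is that a strong interaction can bind particles, and then \eqref{moller} does not exist in norm. We prove two things about such bound states. First, for any sufficiently localized junction they produce only finitely many frequencies. Second, a non-degenerate many-body interaction destroys them at positive temperature, and \eqref{moller} then exists in the thermal representation. Neither proof uses an expansion in the coupling over an unbounded time interval.

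Several ingredients come from elsewhere. The first proof combines the doubling of Araki and Wyss [AW], the translation representation of Lax and Phillips [LP], and the classical link between compactness and almost periodicity. The second rests on the reduction formula of Lehmann, Symanzik and Zimmermann [LSZ]. We use it with high-energy wave packets, in the spirit of inverse scattering [EW], and then take Lie brackets as in control theory. For quantum Markov chains, asymptotic completeness is known to be related to the possibility of steering the system from outside [KM, GHK]. Our proof of return to equilibrium adapts the Hopf argument for mixing [Ba, CHT].

\subsection{Contents of paper}

In Section 2 we describe the reservoirs and formulate three assumptions on the junction. None of them restricts the size of $W$. Assumptions (A1) and (A3) concern localization. We verify them for Dirichlet half-spaces of dimension $d\geq3$, and for $\R^d$ with $d\geq5$. They also hold in $\R^3$ and $\R^4$ if the kernels of $W$ have vanishing integral in each variable. Assumption (A2) says that $W$ has finite rank and is non-degenerate.

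Section 3 treats arbitrary junctions satisfying (A1). In the geometries just listed, this includes every $W$ with $\|W\|'<\infty$. Theorem \ref{thmqp} shows that the state is asymptotically quasi-periodic and that its time average converges.

Our main result, Theorem \ref{thmmoller}, is proved in Section 4. Under (A2) and (A3), the limit \eqref{moller} exists strongly. It follows that all normal states converge to one stationary state, and that the coupled system in this state is isomorphic to the uncoupled one.

In Section 5 we prove return to equilibrium under (A2) alone, in every dimension. Section 6 contains examples, including counterexamples to stronger statements.

The simplest case may serve as an illustration. Let the two metals occupy complementary half-spaces of $\R^3$, with Dirichlet boundary conditions. Let $a_1$ and $a_2$ annihilate a fermion with wave function proportional to $x_1e^{-|x|^2}$ in the first and in the second metal, and put $n_j=a_j^*a_j$. For the junction
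\begin{equation}\label{example}
W=\lambda\, n_1n_2+\xi\,(a_1^*a_2+a_2^*a_1)+u_1n_1+u_2n_2 ,
\end{equation}
the state and the currents converge as $t\to\infty$. This holds for \emph{all} real $\lambda\neq0$, $\xi$, $u_1$, $u_2$, all positive temperatures and all chemical potentials.

One case remains open. For reservoirs filling all of $\R^3$ or $\R^4$, out of equilibrium and without the condition on the integrals of the kernels, we do not remove \eqref{small}. We also obtain no rate of convergence.

\section{Reservoirs of free fermions and their junctions}

\subsection{The reservoirs}

Each reservoir $r=I,II$ consists of fermions with finitely many spin states. It occupies either $\R^d$ or a half-space with Dirichlet boundary conditions. We identify functions on a half-space with functions on $\R^d$ that are odd in $x_1$. The one-particle space is $\fh=\fh^I\oplus\fh^{II}$, and the one-particle Hamiltonian is $h=-\Delta$. The formula
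\[
f(E)(\theta)=2^{-1/2}E^{(d-2)/4}\hat f(\sqrt E\,\theta),\qquad \theta\in S^{d-1},
\]
identifies $\fh$ with $L^2(\R_+,dE;\fg)$ and $h$ with multiplication by $E$. The space $\fg$ carries the angular, spin and reservoir variables.

The field algebra $\F$ is the CAR algebra over $\fh$. Thus fields of different reservoirs anticommute, as they do in [FMU] after a Klein transformation. We write $\F(\fm)$ for the CAR algebra over a space $\fm$. A \emph{linear field} is an operator $a(f)+a^*(g)$. \emph{All brackets are graded:} $[A,B]=AB-(-1)^{|A||B|}BA$ for operators of parities $|A|$ and $|B|$. The free dynamics is $\alpha^0_t(a^*(f))=a^*(e^{ith}f)$, with generator $\delta_0$.

Fix $\beta^r\in(0,\infty)$ and $\mu^r\in\R$. Let $\omega^0$ be the gauge-invariant quasi-free state with density
\[
\rho=\bigoplus_r\big(1+e^{\beta^r(h-\mu^r)}\big)^{-1}.
\]
We identify $\F$ with its image in the GNS representation $(\mathcal H,\Omega)$ of $\omega^0$, and put $\M=\F''$. A state is called \emph{normal} if it is given by a density matrix on $\mathcal H$.

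The state $\omega^0$ is the unique KMS state of a quasi-free group. Hence $\M$ is a factor and $\Omega$ is separating for $\M$ [BR, Sections 5.2, 5.3]. It follows that $\M'\Omega$ is dense, and that states of the form $\langle m\Omega,\,\cdot\,m\Omega\rangle$, $m\in\M'$, are norm dense in the normal states. The group $\alpha^0_t$ and the grading extend to $\M$. Wick's theorem and the Riemann--Lebesgue lemma give
\begin{equation}\label{mixing}
\lim_{t\to\infty}\varrho(\alpha^0_t(z))=\omega^0(z)\qquad(z\in\M,\ \varrho\text{ normal}).
\end{equation}

\subsection{Assumptions on the junction}

A junction is a gauge-invariant selfadjoint operator $W\in\F$. The coupled dynamics has the generator $\delta=\delta_0+i[W,\cdot\,]$ and is given by
\begin{equation}\label{cocycle}
\alpha_t=\Ad\Gamma_t\circ\alpha^0_t,\qquad \dot\Gamma_t=i\Gamma_t\,\alpha^0_t(W)=i\alpha_t(W)\,\Gamma_t,\qquad\Gamma_0=1 .
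\end{equation}
We put $\sigma_t=\alpha^0_{-t}\alpha_t$. Then
\begin{equation}\label{cocycle2}
\sigma_t=\Ad\tilde\Gamma_t,\qquad \tfrac{d}{dt}\tilde\Gamma_t=i\alpha^0_{-t}(W)\,\tilde\Gamma_t,\qquad\tilde\Gamma_0=1 .
\end{equation}

To formulate the first assumption, let $\hat\fh=L^2(\R,d\tau;\fg\oplus\fg)$. Define an isometry $\iota:\fh\to\hat\fh$ by
\[
(\iota f)(\tau)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-iE\tau}\Big(\sqrt{1-\rho(E)}\,f(E),\ \sqrt{\rho(E)}\,f(E)\Big)\,dE .
\]
It turns $e^{ith}$ into the shift to the right by $t$, and it embeds $\F$ in $\hF=\F(\hat\fh)$. The groups $\alpha^0_t$ and $\alpha_t$ extend to $\hF$. For $D\subset\R$, let $L^2(D)\subset\hat\fh$ consist of the functions supported in $D$.

\medskip
\noindent{\bf (A1) Localization in time.} {\it The distance $\ell(R)$ from $W$ to $\F(L^2([-R,R]))$ satisfies $\int_0^\infty\ell(R)\,dR<\infty$.}

\medskip
\noindent{\bf (A2) Non-degeneracy.} {\it There is a finite-dimensional space $\K\subset\fh$ of Schwartz functions such that $W\in\F(\K)$ and the following hold.
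\begin{itemize}
\item[(i)] The map $f\mapsto f(E)$ is injective on $\K$ for all sufficiently large $E$.
\item[(ii)] The term $W_N$ of highest order in the Wick-ordered form of $W$ is an $N$-body term with $N\geq2$. There is no orthogonal decomposition $\K=\K'\oplus\K''$ into non-zero subspaces for which $W_N\in\F(\K')+\F(\K'')$.
\end{itemize}}

\noindent{\bf (A3) Decay of commutators.} {\it The function $\kappa(t)=\|[W,\alpha^0_t(W)]\|$ satisfies $\int_0^\infty t\,\kappa(t)\,dt<\infty$.}

\medskip
Each assumption is preserved when $W$ is multiplied by a non-zero real number.

\subsection{Local interactions}

Let $W=\sum_NW_N$, where $W_N$ is the Wick-ordered $N$-body term with kernel $w_N$. For each choice of spin and reservoir labels, $w_N$ is a function on $\R^{2dN}$. The norm of [FMU] is
\begin{gather*}
\|W\|'=\sum_{N\geq1}N2^{(d+2)N}\sum_{\rm labels}\|w_N\|',\\
\|w_N\|'=\Big\|\prod_{l=1}^{2dN}\Big(\frac{-\partial_l^2+x_l^2+1}{2}\Big)^{3/2}w_N\Big\|_{L^2}.
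\end{gather*}

\begin{proposition}\label{proplocal}
Let $d\geq3$.
\begin{itemize}
\item[(a)] Assume that $\|W\|'<\infty$. If $d\leq4$, assume also that each $w_N$ has vanishing integral over each of its $2N$ arguments in $\R^d$. Then (A1) holds.
\item[(b)] Assume that $W\in\F(\K)$ for a finite-dimensional space $\K$ of Schwartz functions. If $d\leq4$, assume also that $\int f\,dx=0$ for all $f\in\K$. Then (A3) holds.
\end{itemize}
For Dirichlet half-spaces the conditions on the integrals are automatic.
\end{proposition}

\begin{proof}
(a) We first show that
\begin{equation}\label{oneleg}
\int_0^\infty\|1_{|\tau|>R}\,\iota f\|\,dR\leq C\,\|\langle x\rangle^{9/4}f\| ,
\end{equation}
provided that $d\geq5$ or $\hat f(0)=0$. Normalize the norm on the right to 1, so that $\hat f$ is bounded in $H^{9/4}$. For multi-indices $|\alpha|\leq2$ and $0<p\leq4$ we have
\begin{equation}\label{hardy}
\|\partial^\alpha\hat f\|_{L^2(|k|\leq p)}\leq Cp^{9/4-|\alpha|}.
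\end{equation}
This follows from Hardy's inequality $\||k|^{-b}u\|\leq C\|u\|_{H^b}$, valid for $0\leq b<d/2$, except when $\alpha=0$ and $d\leq4$. In that case $\hat f$ is H\"older continuous of order $9/4-d/2$ and vanishes at the origin, which again gives \eqref{hardy}.

Take a smooth dyadic partition of unity $(\zeta_j)_{j\geq0}$ on $(0,\infty)$. Here $\zeta_0$ is supported in $[1/4,\infty)$, and $\zeta_j$ is supported where $E$ is comparable to $4^{-j}$ for $j\geq1$. Put $F_j=\zeta_j\cdot(\sqrt{1-\rho}\,f,\sqrt\rho\,f)$. The functions $\sqrt\rho$ and $\sqrt{1-\rho}$ have bounded derivatives, and $\partial_E=(2|k|)^{-1}\partial_{|k|}$. Hence \eqref{hardy} yields
\[
\|F_j\|\leq C2^{-9j/4},\qquad\|\partial_E^2F_j\|\leq C2^{7j/4}.
\]
The contribution of $F_j$ to \eqref{oneleg} is therefore at most
\[
\int_0^\infty\min\big(\|F_j\|,\,R^{-2}\|\partial_E^2F_j\|\big)\,dR\leq C2^{-j/4}.
\]
Summing over $j$ proves \eqref{oneleg}.

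Now approximate $W_N$ by applying $1_{[-R,R]}$ to each of its $2N$ arguments, viewed in $\hat\fh$. The error is a telescoping sum of $2N$ terms. In each term one argument carries $1_{|\tau|>R}$, and the others carry contractions. Expand those other arguments in products of Hermite functions, $w_N=\sum_q\phi_q\otimes f_q$. Since $\|a^\#(g)\|=\|g\|$, the term has norm at most $\sum_q\|1_{|\tau|>R}\,\iota f_q\|$. (For an annihilation operator, replace $f_q$ by its complex conjugate.) If $d\leq4$, each $f_q$ has vanishing integral.

By the definition of the norm,
\[
\sum_q\prod_l(q_l+1)^3\,\|\langle x\rangle^3f_q\|^2\leq C(\|w_N\|')^2,
\]
with $C$ depending only on $d$. Since $\sum_{q\geq0}(q+1)^{-3}<2$, the Cauchy--Schwarz inequality gives $\sum_q\|\langle x\rangle^3f_q\|\leq C2^{dN}\|w_N\|'$. Together with \eqref{oneleg}, this shows that $\int_0^\infty\ell\leq C\|W\|'$.

(b) By the CAR, $\kappa(t)\leq C\max|\langle f,e^{ith}g\rangle|$, with $f,g$ ranging over a basis of $\K$. The kernel of $e^{ith}$ is a constant times $|t|^{-d/2}(1+O(|x-y|^2/|t|))$. Hence $\kappa(t)=O(|t|^{-d/2})$. If the integrals vanish, then $\kappa(t)=O(|t|^{-d/2-1})$.
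\end{proof}

\section{Stationary states for an arbitrary junction}

\begin{theorem}\label{thmqp}
Assume (A1). There are a finite set $\Sigma\subset\R$ and a finite-dimensional space of bounded functionals on $\F$ with the following property. For every normal state $\varrho$, this space contains functionals $\eta_\nu$, $\nu\in\Sigma$, such that $\eta_\nu\circ\alpha_t=e^{i\nu t}\eta_\nu$ and
\[
\lim_{t\to\infty}\Big(\varrho(\alpha_t(a))-\sum_{\nu\in\Sigma}e^{i\nu t}\eta_\nu(a)\Big)=0\qquad(a\in\F).
\]
In particular, the states $\frac1T\int_0^T\varrho\circ\alpha_t\,dt$ converge weakly$^*$ to a stationary state.
\end{theorem}

The idea is that the past influences the future through finitely many modes, up to an error that is uniform in time. By the Pauli principle, these modes generate a finite-dimensional algebra.

Let $\hat\omega$ be the quasi-free state on $\hF$ whose density is the projection $0\oplus1$. It is a Fock state, it is $\alpha^0_t$-invariant, and it extends $\omega^0$. The GNS space of $\omega^0$ is a subspace of that of $\hat\omega$. Thus every normal state extends to an $\hat\omega$-normal state of $\hF$, and we work with such states.

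All subspaces $\fm\subset\hat\fh$ below are closed and invariant under $0\oplus1$. Taking the vacuum expectation over $\fm^\perp$ defines an $\hat\omega$-preserving conditional expectation $\E_\fm$ of $\hF$ onto $\F(\fm)$. On monomials that are Wick-ordered relative to $\hat\omega$, it projects the test functions onto $\fm$. Hence $\E_\fm\E_{\fm'}=\E_{\fm\cap\fm'}$ when the projections onto $\fm$ and $\fm'$ commute.

We write $\E_R$ for $\E_{L^2((-\infty,R))}$, omit the sign $\circ$ in compositions, and put
\[
\eps_\pm(\fm)=\int_0^\infty\|(1-\E_\fm)\,\alpha^0_{\pm u}(W)\|\,du .
\]

\begin{lemma}\label{lemcut}
Let $a\in\hF$, and let $\eta$ be a bounded functional on $\hF$.
\begin{itemize}
\item[(i)] If $\fm\supset L^2(\R_+)$, then $\limsup_{s\to\infty}\|(1-\E_\fm)\alpha_s(a)\|\leq4\eps_+(\fm)\|a\|$.
\item[(ii)] If $\fm\supset L^2(\R_-)$ and $t\geq0$, then
\[
\|\eta\,\alpha_t(1-\E_\fm)\|\leq2\|\eta(1-\E_t)\|+4\eps_-(\fm)\|\eta\| .
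\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Replace $\alpha^0_u(W)$ by $\E_\fm\alpha^0_u(W)$ in the equation \eqref{cocycle} for $\Gamma$. The solution is a unitary in $\F(\fm)$, at distance at most $\eps_+(\fm)$ from $\Gamma_s$. The distance from $\alpha^0_s(a)$ to $\F(\fm)$ tends to zero. Since $\|1-\E_\fm\|\leq2$, the claim follows.

(ii) The same replacement in \eqref{cocycle2} gives a unitary $U\in\F(\fm)$ with $\|U-\tilde\Gamma_t\|\leq\eps_-(\fm)$. We have $\alpha_t=\alpha^0_t\Ad\tilde\Gamma_t$, and $\Ad U$ commutes with $\E_\fm$. Therefore
\[
\|\eta\,\alpha_t(1-\E_\fm)\|\leq\|\eta\,\alpha^0_t(1-\E_\fm)\|+4\eps_-(\fm)\|\eta\| .
\]
Finally, $\alpha^0_t(1-\E_\fm)=(1-\E_t)\,\alpha^0_t\,(1-\E_\fm)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmqp}]
Let $X$ be the space of bounded functionals $\eta$ on $\hF$ such that
\[
\lim_{R\to\infty}\ \sup_{t\in\R}\|\eta\,\alpha_t(1-\E_R)\|=0 .
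\]
This space is invariant under the dynamics. Apply Lemma \ref{lemcut}(ii) to $\eta\,\alpha_{-t}$ and let $t\to\infty$. For $\fm\supset L^2(\R_-)$ we obtain
\begin{equation}\label{pastX}
\|\eta(1-\E_\fm)\|\leq4\eps_-(\fm)\|\eta\|\qquad(\eta\in X).
\end{equation}

If $\varrho$ is $\hat\omega$-normal, then $\|\varrho(1-\E_t)\|\to0$. Indeed, this norm eventually vanishes for $\varrho=\hat\omega(B^*\cdot B)$ with $B$ localized in a bounded interval, and convex combinations of such states are dense. Thus
\begin{equation}\label{pastrho}
\limsup_{t\to\infty}\|\varrho\,\alpha_t(1-\E_\fm)\|\leq4\eps_-(\fm).
\end{equation}
For $\fm=L^2((-\infty,R))$ we have $\eps_-(\fm)\leq2\int_R^\infty\ell$. The set of weak$^*$ limit points of $\varrho\,\alpha_t$, as $t\to\infty$, is invariant under the dynamics. By \eqref{pastrho}, it is therefore contained in $X$.

Let $\fk_\pm\subset L^2(\R_\pm)$ be finite-dimensional, and put
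\[
\fk=\fk_+\oplus\fk_-,\qquad\fm_\pm=L^2(\R_\pm)\oplus\fk_\mp .
\]
As $\fk_\pm$ increase to $L^2(\R_\pm)$, the integrand of $\eps_\pm(\fm_\pm)$ tends to zero pointwise. It is bounded by $2\ell(u)$. Given $\eps>0$, we can thus choose $\fk$ so that $\eps_\pm(\fm_\pm)\leq\eps$. From the identity
\[
1=\E_\fk+(1-\E_{\fm_-})+\E_{\fm_-}(1-\E_{\fm_+})
\]
we get, for every bounded functional $\eta$,
\begin{equation}\label{factor}
|\eta(\alpha_s(a))|\leq\big(\|\eta|_{\F(\fk)}\|+\|\eta(1-\E_{\fm_-})\|\big)\|a\|+\|\eta\|\,\|(1-\E_{\fm_+})\alpha_s(a)\| .
\end{equation}

\emph{The space $X$ is finite-dimensional.} Take $\eps=1/16$. Suppose that $X$ has a finite-dimensional subspace $X_0$ with $\dim X_0>\dim\F(\fk)$. For each $s$ there is a unit vector $\eta_s\in X_0$ such that $\eta_s\alpha_{-s}$ vanishes on $\F(\fk)$. Along some sequence $s\to\infty$, the $\eta_s$ converge in norm to a unit vector $\eta$. Apply \eqref{factor} to $\eta_s\alpha_{-s}$, and use \eqref{pastX} and Lemma \ref{lemcut}(i). This gives $|\eta(a)|\leq8\eps\|a\|=\|a\|/2$ for all $a$, a contradiction.

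The dynamics thus acts on $X$ as a continuous group of isometries of a finite-dimensional space. It is diagonalizable, with a finite set $\Sigma$ of real frequencies.

\emph{Convergence.} Choose $t_n\to\infty$ such that $e^{i\nu t_n}\to1$ for all $\nu\in\Sigma$. After passing to a subsequence, $\varrho\,\alpha_{t_n}$ converges weakly$^*$ to a state $\eta\in X$. The functionals $\eta_n=(\varrho-\eta)\alpha_{t_n}$ then tend weakly$^*$ to zero. In particular, they tend to zero in norm on $\F(\fk)$.

Now let $\eps$ be arbitrary. Apply \eqref{factor} to $\eta_n$, and let first $s\to\infty$ and then $n\to\infty$. By \eqref{pastX}, \eqref{pastrho} and Lemma \ref{lemcut}(i),
\[
\limsup_{s\to\infty}|(\varrho-\eta)(\alpha_s(a))|\leq16\,\eps\|a\| .
\]
Hence the left side is zero. Decompose $\eta$ into eigenvectors of the dynamics and restrict them to $\F$.
\end{proof}

\section{Existence of M\o ller morphisms}

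\begin{theorem}\label{thmmoller}
Assume (A2) and (A3). For every $a\in\F$, the limits
\[
\sigma_\pm(a)=\mathop{\rm s\text{-}lim}_{t\to\pm\infty}\alpha^0_{-t}\alpha_t(a)
\]
exist in $\M$. The maps $\sigma_\pm:\F\to\M$ are $*$-homomorphisms. Their ranges contain $\F$, and $\sigma_\pm\alpha_t=\alpha^0_t\sigma_\pm$.
\end{theorem}

We derive the consequences for the stationary state before turning to the proof.

\begin{corollary}\label{corness}
Assume (A2) and (A3), and let $\stat=\omega^0\circ\sigma_+$. The $W^*$-dynamical system generated by $(\F,\alpha_t,\stat)$ is isomorphic to $(\M,\alpha^0_t,\omega^0)$. If a state $\varrho$ is normal relative to $\omega^0$ or to $\stat$, then
\[
\lim_{t\to\infty}\varrho(\alpha_t(a))=\stat(a)\qquad(a\in\F).
\]
\end{corollary}

The energy and particle currents into each reservoir are represented by polynomials in $\F$, so their expectations converge as well.

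\begin{proof}[Proof of Corollary \ref{corness}]
Since $\sigma_+(\F)\supset\F$, the triple $(\mathcal H,\sigma_+,\Omega)$ is the GNS representation of $\stat$, and $\sigma_+(\F)''=\M$. The intertwining relation gives the isomorphism. Together with \eqref{mixing}, it also gives convergence for $\stat$-normal states.

For $\omega^0$-normal states it suffices to consider $\varrho=\langle m\Omega,\,\cdot\,m\Omega\rangle$ with $m\in\M'$. Then
\[
|\varrho(\alpha_t(a))-\varrho(\alpha^0_t\sigma_+(a))|\leq\|m\|^2\,\|(\sigma_t(a)-\sigma_+(a))\Omega\|\longrightarrow0,
\]
and \eqref{mixing} applies.
\end{proof}

\subsection{Asymptotic fields}

In this subsection and the next we assume only (A2). For a linear field $v$, put $v_t=\alpha^0_{-t}(v)$. Then
\begin{equation}\label{cook}
\frac d{dt}\alpha_t(v_t)=-i\,\alpha_t([v_t,W]),\qquad[v_t,W]\in\F(\K).
\end{equation}
Call $v=a^\#(g)$ \emph{regular} if $g\in C_c^\infty((0,\infty);\fg)$. In this case $t\mapsto\langle f,e^{-ith}g\rangle$ is a Schwartz function for every $f\in\K$, so \eqref{cook} is integrable. Regular fields generate $\F$. Hence the norm limits
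\[
\gamma^{\inn}(a)=\lim_{t\to-\infty}\alpha_t\alpha^0_{-t}(a),\qquad\gamma^{\out}(a)=\lim_{t\to+\infty}\alpha_t\alpha^0_{-t}(a)
\]
exist on $\F$ and define parity-preserving $*$-endomorphisms. This is Cook's argument.

We call $v^{\inn}=\gamma^{\inn}(v)$ an \emph{in-field} and $v^{\out}=\gamma^{\out}(v)$ an \emph{out-field}. The definitions and the relation $\|[v_t,a]\|\to0$, $|t|\to\infty$, show that for all $a\in\F$
\begin{gather}
\lim_{t\to\infty}\|\sigma_t(\gamma^{\inn}(a))-a\|=0,\label{inverse}\\
\lim_{t\to+\infty}\|[v^{\out},\alpha_t(a)]\|=0,\qquad\lim_{t\to-\infty}\|[v^{\inn},\alpha_t(a)]\|=0 .\label{causal}
\end{gather}

\subsection{Switching off the interaction}

For $A\in\F$, let $\ad A=[A,\cdot\,]$, regarded as a bounded map on $\M$. Let $\Y$ be the norm-closed linear span of the maps
\begin{equation}\label{words}
\ad x_1\cdots\ad x_k\ \ad y_1\cdots\ad y_l,\qquad k,l\geq0,
\end{equation}
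where the $x_i$ are in-fields and the $y_j$ are out-fields. The order of the factors is essential. By \eqref{causal}, the maps with $l\geq1$ almost annihilate operators in the distant future.

The next proposition says that the interaction can be undone on any finite time interval by operations of this kind.

\begin{proposition}\label{propswitch}
Assume (A2). For every $T>0$, the map $\alpha^0_T\alpha_{-T}=\Ad\Gamma_T^*$ belongs to $\Y$.
\end{proposition}

We need some notation. Let $f_1,\dots,f_n$ be an orthonormal basis of $\K$, and put $a_j=a(f_j)$. Let $V$ be the complex span of the $a_j$ and $a_j^*$. Its selfadjoint part $V_\R$ is a Euclidean space with scalar product $\frac12(uv+vu)$. We identify $V_\R$ with $\K$ by $f\mapsto a(f)+a^*(f)$, and denote the complex structure by $J$.

For $u\in V$ write $\partial_uA=[u,A]$. The $2N$-fold derivative
\[
w(u_1,\dots,u_{2N})=\partial_{u_1}\cdots\partial_{u_{2N}}W
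\]
is a scalar alternating form, and it depends only on $W_N$. It is invariant under $e^{\theta J}$, because $W$ is gauge-invariant. Since $W$ is selfadjoint, $w$ is real on $V_\R$ after multiplication by a constant phase, which we absorb into $w$.

Up to constant factors, the values of $w$ on the $a_j^\#$ are the coefficients of $W_N$. So (A2)(ii) has the following consequence: if $\Pi$ is a complex-linear orthogonal projection on $\K$, then
\begin{equation}\label{irred}
w(\dots,\Pi u,(1-\Pi)u')\equiv0\quad\Longrightarrow\quad\Pi\in\{0,1\}.
\end{equation}
In particular, $w$ is \emph{non-degenerate}: $w(u,\dots)\equiv0$ implies $u=0$. Indeed, the kernel of $w$ is a $J$-invariant proper subspace, and \eqref{irred} applies to the projection onto it.

Call a graded subspace $\cO\subset\F$ \emph{accessible} if
\begin{equation}\label{access}
\ad\alpha_{t_1}(A_1)\cdots\ad\alpha_{t_k}(A_k)\in\Y
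\end{equation}
for all $k$, all $A_i\in\cO$ and all $t_1\leq\dots\leq t_k$. By continuity, it suffices to check this for distinct times.

\begin{lemma}\label{lemprobe}
The space $V$ is accessible.
\end{lemma}

\begin{proof}
For homogeneous $A_i\in\F$ and distinct times $t_i$ in any order, let
\[
Z=\langle A_1,t_1;\dots;A_k,t_k\rangle
\]
be the product of the maps $\ad\alpha_{t_i}(A_i)$, arranged so that time increases from left to right, and multiplied by the sign of the resulting permutation of the odd factors.

\emph{The reduction formula.} Let $v$ be regular, and consider
\[
F(t)=\langle v_t,t;A_1,t_1;\dots;A_k,t_k\rangle .
\]
This function tends to $(\ad v^{\inn})Z$ as $t\to-\infty$, and to $(-1)^{|Z|}Z\ad v^{\out}$ as $t\to+\infty$. Away from the $t_i$, its derivative is given by \eqref{cook}. Its jump at $t_i$ is computed from $[\ad A,\ad B]=\ad[A,B]$. Hence
\begin{align}
(\ad v^{\inn})Z-(-1)^{|Z|}Z\ad v^{\out}
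&=i\int_\R\big\langle[v_t,W],t;A_1,t_1;\dots;A_k,t_k\big\rangle\,dt\nonumber\\
&\quad+\sum_{i=1}^k(-1)^{|A_1|+\dots+|A_{i-1}|}\big\langle\dots;[v_{t_i},A_i],t_i;\dots\big\rangle .\label{lsz}
\end{align}
The operation on the left side maps homogeneous elements of $\Y$ into $\Y$.

\emph{The probes.} By (A2)(i), the matrix $G_{jl}(E)=\langle f_j(E),f_l(E)\rangle_\fg$ is invertible for $E$ larger than some $E_0$. Let $\phi(t)=\int e^{-itE}\hat\phi(E)\,dE$ with $\hat\phi\in C_c^\infty((E_0,\infty))$, and set
\[
g(E)=\hat\phi(E)\sum_lf_l(E)\,\big(G(E)^{-1}\big)_{lj}.
\]
Then $\langle f_l,e^{-ith}g\rangle=\delta_{lj}\phi(t)$. For all $A\in\F(\K)$, it follows that
\begin{equation}\label{probe}
[a^*(g)_t,A]=\phi(t)\,\partial_{a_j^*}A,\qquad[a(g)_t,A]=\overline{\phi(t)}\,\partial_{a_j}A .
\end{equation}

\emph{Inserting one more factor.} Suppose that $Z\in\Y$, with all $A_i\in V$, and let $t_0$ be different from $t_1,\dots,t_k$. Put $p=2N-1$. Choose $u_1,\dots,u_p$ among the $a_j^\#$, with $p_+\geq1$ creation operators and $p_-\geq1$ annihilation operators. We claim that
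\begin{equation}\label{insert}
\big\langle\partial_{u_p}\cdots\partial_{u_1}W,t_0;A_1,t_1;\dots;A_k,t_k\big\rangle\in\Y .
\end{equation}

Take $\hat\varphi\in C_c^\infty((0,\infty))$ non-negative, and positive on $[1/p,1]$. Let $\varphi(t)=\int e^{-itE}\hat\varphi(E)\,dE$. The convolution powers $\hat\varphi^{*p_+}$ and $\hat\varphi^{*p_-}$ are both positive at $E=1$. Therefore
\[
c=\int\varphi^{p_+}\,\overline\varphi^{\,p_-}\,dt=2\pi\int\hat\varphi^{*p_+}\,\hat\varphi^{*p_-}\,dE>0 .
\]
For small $\eps$, the function $\phi(t)=\eps^{-1/p}\varphi((t-t_0)/\eps)$ has its frequencies in $(E_0,\infty)$. Apply \eqref{lsz} $p$ times in succession, with the probes \eqref{probe} that correspond to $u_1,\dots,u_p$ and to this $\phi$. The result lies in $\Y$.

Each application either creates a new entry, which is integrated over its time, or differentiates an entry that is already present. In both cases it contributes a factor $\phi$ or $\overline\phi$, evaluated at the time of that entry. All entries remain in a bounded subset of $\F(\K)$ that does not depend on $\eps$. We obtain finitely many terms, of three kinds.
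\begin{itemize}
\item Some probe differentiates one of the original entries. The term contains $\phi(t_i)$ or its conjugate, and is $O(\eps^m)$ for every $m$.
\item The probes are distributed among $m\geq2$ new entries. The prefactors give $\eps^{-1}$, and each time integral gives $\eps$. The term is $O(\eps^{m-1})$.
\item All probes act on a single new entry. There is exactly one such term, namely
\[
i\int\phi(t)^{p_+}\,\overline{\phi(t)}^{\,p_-}\,\big\langle\partial_{u_p}\cdots\partial_{u_1}W,t;A_1,t_1;\dots;A_k,t_k\big\rangle\,dt .
\]
\end{itemize}
The last bracket is bounded, and it is norm continuous at $t=t_0$. As $\eps\to0$, the sum therefore converges in norm to $ic$ times the map in \eqref{insert}. This proves the claim.

The derivatives of $W$ of order $2N-1$ belong to $V$. They span $V$, because $w$ is non-degenerate. Those with $p_+=0$ or $p_-=0$ vanish, since $2N-1>N$. Thus \eqref{insert} allows us to insert any element of $V$ at any new time. The lemma follows by induction on $k$, starting from the identity map.
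\end{proof}

Let $\cL$ be the smallest graded subspace of $\F$ that contains $1$ and $V$, is closed under brackets, and contains $\delta A$ whenever $A\in\cL\cap D(\delta)$.

\begin{lemma}\label{lemlie}
The space $\cL$ is accessible and contains $\F(\K)$.
\end{lemma}

\begin{proof}
If $\cO$ is accessible, then so is $\cO+[\cO,\cO]$, as one sees by taking equal times in \eqref{access}. So is $\cO+\delta(\cO\cap D(\delta))$, as one sees by taking difference quotients at distinct times. Since $\ad1=0$, Lemma \ref{lemprobe} shows that $\cL$ is an increasing union of accessible spaces. The second assertion is proved in three steps.

\emph{Step 1: quadratic operators over $\K$.} For $v\in V$ we have
\begin{equation}\label{deltav}
\delta v=\delta_0v-i\,\partial_vW\in\cL,
\end{equation}
where $\delta_0v$ is a linear field. Taking brackets with $V$ shows that $\cL$ contains all derivatives of $W$ of order at least two.

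Let $e_1,\dots,e_{2n}$ be an orthonormal basis of $V_\R$. We identify the real span of the products $e_ae_b$, $a\neq b$, with $\mathfrak{so}(V_\R)$ through its action on $V_\R$ by brackets. For $\mathbf u\in V_\R^{2N-2}$, define an antisymmetric map $A_{\mathbf u}$ by
\[
\langle v,A_{\mathbf u}v'\rangle=w(\mathbf u,v,v').
\]
Up to a non-zero factor and an additive scalar, $A_{\mathbf u}$ is the derivative of $W$ along $\mathbf u$. Hence $\cL$ contains the real Lie algebra $\fs$ generated by the $A_{\mathbf u}$.

Suppose that $B\in{\rm End}(V_\R)$ commutes with $\fs$. Then so does $B^T$, and
\begin{equation}\label{slots}
w(\mathbf u,v,Bv')=w(\mathbf u,B^Tv,v').
\end{equation}
If $B$ is antisymmetric, then moving $B$ from one argument of $w$ to any other changes the sign. Moving it around three arguments gives $w(Bv,\dots)=0$. Hence $B=0$.

The map $J$ normalizes $\fs$, since $w$ is gauge-invariant. Write $J=J_1+J_2$, with $J_1\in\fs$ and $J_2$ orthogonal to $\fs$ in $\mathfrak{so}(V_\R)$ for the trace form. Then $[J_2,\fs]\subset\fs\cap\fs^\perp=0$, so $J_2=0$ by the preceding paragraph. Thus $J\in\fs$, which means that
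\[
N_\K=\sum_ja_j^*a_j\in\cL .
\]

If $B$ is symmetric, its spectral projections commute with $\fs$. They commute in particular with $J$, so they are complex-linear. By \eqref{slots} and \eqref{irred}, they are trivial. The commutant of $\fs$ is therefore $\R1$. By the double commutant theorem, the unital associative algebra generated by $\fs$ is all of ${\rm End}(V_\R)$.

\emph{Step 2: one more mode.} Let $Q$ be the projection onto $\K^\perp$. Since $W$ commutes with $N_\K$,
\[
\delta N_\K=\sum_j\big(a^*(iQhf_j)\,a_j+a_j^*\,a(iQhf_j)\big)=i\sum_{a=1}^{2n}\xi_ae_a .
\]
Here the $\xi_a$ are selfadjoint linear fields over $\K^\perp$, with the same span as the $a^\#(Qhf_j)$. They are not all zero, because $h$ has no finite-dimensional invariant subspace other than $0$.

Brackets with $\fs$ act only on the factors $e_a$. By Step 1, $\cL$ thus contains $\sum_a\xi_a\,Be_a$ for every $B\in{\rm End}(V_\R)$. So it contains each product $\xi_ae_b$, and also $\xi_a=\frac12[\xi_ae_b,e_b]$. Consequently $\delta_0V\subset\cL$. By \eqref{deltav}, the first derivatives of $W$ lie in $\cL$ as well.

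Normalize a non-zero $\xi_a$ and call it $e_0$. The products $e_0e_b$ generate the Lie algebra $\mathfrak{so}(2n+1)$ of all bilinear expressions in $e_0,\dots,e_{2n}$. This algebra is therefore contained in $\cL$.

\emph{Step 3: higher monomials.} Some derivative of $W$ of order $2N-3$ has a non-zero cubic part in $e_1,\dots,e_{2n}$. The rest of it lies in $V$, so this cubic part belongs to $\cL$. The representation of $\mathfrak{so}(2n+1)$ on $\Lambda^3\C^{2n+1}$ is irreducible. Hence $\cL$ contains all cubic monomials in $e_0,\dots,e_{2n}$.

For $S\subset\{0,\dots,2n\}$, let $e_S$ be the ordered product of the $e_a$, $a\in S$. If $4\leq|S|\leq2n$, choose distinct $a,b\in S$ and an index $c\notin S$. Then
\[
[\,e_{S\setminus\{a,b\}}\,e_c,\ e_ce_ae_b\,]=\pm2e_S .
\]
By induction on the degree, $\cL$ contains all $e_S$ with $|S|\leq2n$. These include a basis of $\F(\K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propswitch}]
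By \eqref{cocycle},
\[
\Ad\Gamma_T^*=\sum_{m\geq0}(-i)^m\int_{0<t_1<\dots<t_m<T}\ad\alpha_{t_1}(W)\cdots\ad\alpha_{t_m}(W)\,dt_1\cdots dt_m .
\]
Since $T$ is finite, the series converges in norm. By Lemma \ref{lemlie}, every integrand lies in $\Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmoller}}

Complex conjugation reverses time and preserves (A2), (A3) and $\omega^0$. It therefore suffices to treat $t\to+\infty$. We write $\gamma=\gamma^{\inn}$.

\emph{Step 1: a candidate for the limit.} Fix an ultrafilter on $(0,\infty)$ that tends to infinity. Let $\Phi(a)\in\M$ be the weak limit of $\frac1t\int_0^t\sigma_s(a)\,ds$ along it. The map $\Phi$ is contractive and preserves parity. By \eqref{inverse} and the identity $\sigma_t\alpha_s=\alpha^0_s\sigma_{t+s}$,
\begin{equation}\label{bimodule}
\Phi\big(\gamma(x)\,a\,\gamma(x')\big)=x\,\Phi(a)\,x',\qquad\Phi\alpha_s=\alpha^0_s\Phi
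\end{equation}
for all $a,x,x'\in\F$.

\emph{Step 2: the effect of a long period of free evolution.} Let $\eps>0$, and choose $T$ so that $2\int_T^\infty t\,\kappa(t)\,dt\leq\eps$. For $c\in\F$ put $b_s=\alpha^0_T\alpha_s(c)$. We claim that
\begin{equation}\label{almostin}
\limsup_{s\to\infty}\|\gamma(b_s)-b_s\|\leq\eps\|c\| .
\end{equation}
By density, we may assume that $c$ is a polynomial in regular fields. Cook's estimate gives
\[
\|\gamma(b_s)-b_s\|\leq\int_T^\infty\|[W,\alpha^0_u\alpha_s(c)]\|\,du=\int_T^\infty\|[\alpha_{-s}\alpha^0_{-u}(W),c]\|\,du .
\]
By Duhamel's formula,
\[
\|\alpha_{-s}\alpha^0_{-u}(W)-\alpha^0_{-s-u}(W)\|\leq\int_u^\infty\kappa(t)\,dt .
\]
Hence
\[
\|\gamma(b_s)-b_s\|\leq2\|c\|\int_T^\infty t\,\kappa(t)\,dt+\int_{T+s}^\infty\|[\alpha^0_{-t}(W),c]\|\,dt .
\]
The last integral tends to zero as $s\to\infty$. This proves \eqref{almostin}.

Since $\Phi\gamma$ is the identity and $\|b_s\Omega\|=\|\sigma_s(c)\Omega\|$, we conclude that
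\begin{equation}\label{lower}
\limsup_{s\to\infty}\|\sigma_s(c)\Omega\|\leq\limsup_{s\to\infty}\|\Phi(b_s)\Omega\|+\eps\|c\| .
\end{equation}

\emph{Step 3: replacing the free evolution by in-fields.} We have $b_s=\Ad\Gamma_T^*(\alpha_{s+T}(c))$. By Proposition \ref{propswitch}, $\Ad\Gamma_T^*$ is within distance $\eps$ of a finite linear combination of the maps \eqref{words}. Apply this combination to $\alpha_{s+T}(c)$, with $c$ homogeneous. The terms with $l\geq1$ tend to zero as $s\to\infty$, by \eqref{causal}. Expanding the other terms, we obtain
\[
\limsup_{s\to\infty}\Big\|b_s-\sum_i\pm\,\gamma(x_i)\,\alpha_{s+T}(c)\,\gamma(x_i')\Big\|\leq\eps\|c\| .
\]
The sum is finite, and the operators $x_i,x_i'\in\F$ do not depend on $c$ or $s$.

Since $\M'\Omega$ is dense, there are $m_i\in\M'$ with $\sum_i\|x_i\|\,\|(x_i'-m_i)\Omega\|\leq\eps$. By \eqref{bimodule},
\begin{align*}
\limsup_{s\to\infty}\|\Phi(b_s)\Omega\|
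&\leq\limsup_{s\to\infty}\sum_i\|x_i\|\,\|\alpha^0_{s+T}(\Phi(c))\,x_i'\Omega\|+\eps\|c\|\\
&\leq C_\eps\|\Phi(c)\Omega\|+2\eps\|c\|,
\end{align*}
where $C_\eps=\sum_i\|x_i\|\,\|m_i\|$. Combining this with \eqref{lower}, we find that
\begin{equation}\label{key}
\limsup_{s\to\infty}\|\sigma_s(c)\Omega\|\leq C_\eps\|\Phi(c)\Omega\|+3\eps\|c\|
\end{equation}
for all homogeneous $c\in\F$.

\emph{Step 4: conclusion.} Let $a\in\F$ be homogeneous, and let $\eps'>0$. By Kaplansky's density theorem, there is an $x\in\F$ of the same parity with $\|x\|\leq\|a\|$ and $\|(\Phi(a)-x)\Omega\|\leq\eps'$. Apply \eqref{key} to $c=a-\gamma(x)$. Then $\Phi(c)=\Phi(a)-x$, and $\sigma_s(\gamma(x))\to x$ in norm. Therefore
\[
\limsup_{s\to\infty}\|(\sigma_s(a)-\Phi(a))\Omega\|\leq(C_\eps+1)\,\eps'+6\eps\|a\| .
\]
Let first $\eps'\to0$ and then $\eps\to0$. We obtain $\sigma_s(a)\Omega\to\Phi(a)\Omega$.

The operators $\sigma_s(a)$ are uniformly bounded, and $\M'\Omega$ is dense. So they converge strongly to $\Phi(a)$, and by linearity this holds for all $a\in\F$. As a pointwise strong limit of $*$-homomorphisms, $\sigma_+=\Phi$ is a $*$-homomorphism. The remaining assertions follow from \eqref{bimodule}. \qed

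\section{Return to equilibrium in any dimension}

In this section $\beta^I=\beta^{II}=\beta$ and $\mu^I=\mu^{II}=\mu$. We use Araki's perturbation theory [BR, Section 5.4.1]. It provides a $(\beta,\mu)$-KMS state $\omega_W$ of the coupled system, given by a vector $\Psi\in\mathcal H$ that is cyclic and separating for $\M$. This state is gauge-invariant and $\alpha_t$-invariant. Here $\alpha_t$ is extended to $\M$ by \eqref{cocycle}.

\begin{theorem}\label{thmrte}
Let $d\geq1$, and assume (A2). For every normal state $\varrho$ and every $A\in\M$,
\[
\lim_{t\to\infty}\varrho(\alpha_t(A))=\omega_W(A).
\]
\end{theorem}

\begin{proof}
We first show that a homogeneous $b\in\M$ whose brackets with all in-fields and out-fields vanish is a scalar. Every element of $\Y$ maps such a $b$ into $\C b$. By Lemma \ref{lemprobe}, $[\alpha_t(u),b]\in\C b$ for $u\in V$. This bracket has the parity opposite to that of $b$, so it vanishes. Hence $[\alpha_t(\F(\K)),b]=0$ for all $t$.

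Integrating \eqref{cook} over $(-\infty,0)$ now gives $[v,b]=[v^{\inn},b]=0$ for every regular field $v$. So $[\M,b]=0$. If $b$ is even, it is a scalar because $\M$ is a factor. If $b$ is odd, then $b^*b+bb^*=0$, and $b=0$.

Define a unitary group by $U_tA\Psi=\alpha_t(A)\Psi$. Along an ultrafilter that tends to $+\infty$, let $S$ be the weak limit of $U_t$, and let $\Phi_\pm(A)$ be the weak limit of $\alpha_{\pm t}(A)$. Then
\[
\Phi_+(A)\Psi=SA\Psi,\qquad\Phi_-(A)\Psi=S^*A\Psi .
\]
For $A\in\F$, \eqref{causal} shows that $\Phi_+(A)$ has zero bracket with the out-fields, and $\Phi_-(A)$ with the in-fields. This extends to all $A\in\M$. Indeed, if a bounded sequence $A_k\in\F$ satisfies $A_k\Psi\to A\Psi$, then $\Phi_\pm(A_k)\to\Phi_\pm(A)$ strongly, since $\Psi$ is separating.

The operators $S$ and $S^*$ commute, because they lie in the abelian von Neumann algebra generated by the $U_t$. Hence $\Phi_+\Phi_-(A)=\Phi_-\Phi_+(A)$. By the first part of the proof, this operator is a scalar. Thus the range of $SS^*$ is contained in $\C\Psi$, and so is the range of $S$. Since $S^*\Psi=\Psi$, we get $S=|\Psi\rangle\langle\Psi|$.

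The ultrafilter was arbitrary, so $U_t\to|\Psi\rangle\langle\Psi|$ weakly. For a state $\varrho=\langle m\Psi,\,\cdot\,m\Psi\rangle$ with $m\in\M'$, it follows that
\[
\varrho(\alpha_t(A))=\langle m^*m\Psi,U_tA\Psi\rangle\longrightarrow\omega_W(A).
\]
Such states are dense in the normal states.
\end{proof}

\section{Examples and counterexamples}

{\bf Density-density interactions.} Let $f_1,\dots,f_n$ be orthonormal Schwartz functions such that the vectors $f_j(E)$ are linearly independent for large $E$. This holds, for instance, if they belong to different reservoirs, spin states or angular momenta, and their radial Fourier transforms do not vanish at large momenta. Consider
\[
W=\sum_{i<j}U_{ij}\,n_in_j+\sum_{i,j}\xi_{ij}\,a_i^*a_j ,
\]
with $n\geq2$, real $U_{ij}$ and a Hermitian matrix $(\xi_{ij})$. Suppose that the graph with edges $\{ij:U_{ij}\neq0\}$ is connected.

Then (A2) holds. Indeed, if the quartic term splits along a projection $\Pi$, then $\Pi$ commutes with the action on $V$ of its second derivatives. These include $a_i^*a_j$ and $a_j^*a_i$ for every edge $ij$, so $\Pi$ is trivial. Hence Theorem \ref{thmrte} applies in all dimensions, and Theorem \ref{thmmoller} applies under the hypothesis of Proposition \ref{proplocal}(b). The junction \eqref{example} is the case $n=2$.

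\medskip
{\bf Convergence in norm fails.} Take $W=\lambda n_1n_2$ with
\[
\lambda<-\langle f_1,hf_1\rangle-\langle f_2,hf_2\rangle .
\]
Let $H_0$ and $H=H_0+W$ be the Hamiltonians on Fock space, with vacuum $\Omega_F$. Then
\[
\sigma_t(a)\Omega_F=e^{-itH_0}e^{itH}a\,\Omega_F .
\]
If $\sigma_t(a)$ converged in norm for all $a\in\F$, the operators $e^{-itH_0}e^{itH}$ would converge strongly to an isometry intertwining $H$ with $H_0\geq0$. This is impossible, since $H$ has negative expectation in $a_1^*a_2^*\Omega_F$.

Thus the conclusion of [FMU, Corollary 4.2] is false without a smallness condition, and the strong limit in Theorem \ref{thmmoller} cannot be replaced by a norm limit. The argument also shows that the strong limit need not exist in the vacuum representation. The thermal particles in the reservoirs are needed to break up the bound pair.

\medskip
{\bf Oscillations, and the sharpness of (A1).} Let $f\in\fh$ be a normalized Schwartz function with $f(E)$ supported in $(1,2)$. The operator $h-3|f\rangle\langle f|$ has a negative eigenvalue $-\nu$. Put $f_j(E)=2^{j/2}f(2^jE)$ and
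\[
W=-3\sum_{j\geq0}2^{-j}a^*(f_j)a(f_j).
\]
The $f_j$ have disjoint energy supports. By scaling, the coupled one-particle Hamiltonian has eigenvectors $g_j$ with eigenvalues $-2^{-j}\nu$. For a suitable normal state, the expectation of $a^*(g_0)a(g_j)$ is non-zero and oscillates forever with frequency $(1-2^{-j})\nu$.

If the sum defining $W$ is truncated after finitely many terms, (A1) holds. So the oscillating terms in Theorem \ref{thmqp} do occur, and the condition $N\geq2$ in (A2) cannot be dropped. For the full sum, $\|\partial_E^2f_j\|\leq C4^j$ gives
\[
\ell(R)\leq C\sum_{j\geq0}2^{-j}\min\big(1,(2^{-j}R)^{-2}\big)=O(1/R),
\]
and there are infinitely many frequencies. Theorem \ref{thmqp} therefore becomes false if (A1) is replaced by $\ell(R)=O(1/R)$.

\medskip
{\bf The remaining case.} In $\R^3$ and $\R^4$, a kernel with non-zero integral couples to slow particles, and in general $\kappa(t)$ decays only like $t^{-d/2}$. Proposition \ref{propswitch} remains valid, but our proof of \eqref{almostin} does not. Theorem \ref{thmrte} settles the equilibrium case. We expect Theorem \ref{thmmoller} to hold in these dimensions under (A2) alone, but we have not proved it.

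\end{document}
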